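\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Deterministic Broadcasting\\ in Sparse Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a message that must reach all $n$ nodes of a directed radio network of unknown topology, in which simultaneous transmissions collide. The best deterministic algorithms exceed the known lower bounds, $\Omega(n\log n)$ in general and $\Omega(n\log D)$ for eccentricity $D$, by a doubly logarithmic factor. We remove this factor from the first bound for sparse networks: $O(n\log n)$ rounds suffice whenever there are $O(n)$ edges, which is optimal. With $m$ edges the overhead is at most $O(\log(2+m/n))$. We also show that the second bound cannot be met by algorithms whose nodes act only on their first reception, a class that includes the fastest known ones. For a wide range of $D$, the $O(n\log D\log\log D)$ bound of Czumaj and Davies is optimal in this class up to a factor of $O(\log\log\log n)$.
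\end{abstract}

\section{Introduction}
Suppose $n$ radio stations are connected by directed links, and one of them holds a message intended for all the others. Each station knows $n$ and its own label, but nothing about the links. In every round, any station that already has the message may transmit. A station hears a transmission only if exactly one of its in-neighbors is transmitting, and it cannot tell a collision from silence. Since links are one-way, a transmitter generally learns neither how many stations it competes with, nor when they started, nor whether it was heard. We ask how many rounds a deterministic algorithm needs, in terms of $n$, the number of links $m$, and the largest distance $D$ from the source.

Subquadratic time was first achieved in \cite{CGGPR}. The bound was reduced to $O(n\log^2n)$ in \cite{CGR}, to $O(n\log n\log D)$ in \cite{KP}, and to $O(n\log^2D)$ in \cite{CR}. The best known bounds, due to De Marco \cite{DM} and to Czumaj and Davies \cite{CD} respectively, are
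\begin{equation}\label{eq:known}
O(n\log n\log\log n),\qquad O(n\log D\log\log D).
\end{equation}
The corresponding lower bounds \cite{BD,CGGPR,CMS} are
\begin{equation}\label{eq:low}
\Omega(n\log n),\qquad \Omega(n\log D),
\end{equation}
and whether they can be attained is a long-standing open problem. If the maximal in-degree $\Delta$ is known, the last factor in the second bound of \eqref{eq:known} can be replaced by $\log\log(D\Delta/n)$ \cite{CD}. This does not settle even the planar case, where $D$ and $\Delta$ can both be linear in $n$.

We prove two results:
\begin{itemize}
\item The complexity of deterministic broadcasting in networks with $O(n)$ edges is $\Theta(n\log n)$. This covers all planar networks and all networks of bounded out-degree. In general, the factor $\log\log n$ in \eqref{eq:known} can be replaced by $\log(2+m/n)$. Earlier analyses follow a shortest path and measure each delay from the arrival of the \emph{first} competitor. We construct a schedule that has no overhead when time is measured from the \emph{last} arrival, and follow a chain of last arrivals.
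\item If nodes act only on their first reception, as they do in the algorithms behind \eqref{eq:known}, then $O(n\log D)$ rounds are not enough. We give a lower bound that matches the second bound in \eqref{eq:known} up to $O(\log\log\log n)$ for a wide range of $D$. It reaches $\Omega(n\log n)$ already for some $D=n^{o(1)}$, and it holds on sparse networks.
\end{itemize}
We do not resolve the problem for dense networks, and the second result does not cover algorithms that use later receptions.

\section{Preliminaries}
\subsection{Notations}
Logarithms are to base $2$. The symmetric difference of sets is written $X\oplus Y$. A \emph{block} is a set of integers of the form $[b2^j,(b+1)2^j)$, with $b,j\ge0$ integers, and $j$ is its \emph{level}. Any two blocks are nested or disjoint, so the maximal members of any finite family of blocks are disjoint. Throughout, $n$ is sufficiently large. Constants are not optimized.

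\subsection{Setup}
A network is a directed graph with $m$ edges on nodes labeled $1,\dots,n$, all reachable from a \emph{source}. Its \emph{eccentricity} is the largest distance from the source. The source is \emph{informed} at round $0$. An uninformed node does not transmit, and it becomes informed in the first round in which exactly one of its in-neighbors transmits. Every transmission carries the source message and the round number, and may carry further data. The \emph{broadcast time} is the round by which all nodes are informed.

An algorithm is a \emph{first-reception} algorithm if the times and contents of a node's transmissions are determined by the known parameters, the node's label, the round in which it was informed, and the transmission it heard in that round. Neither message length nor computation is restricted.

\section{Sparse networks}
\begin{theorem}\label{thm:upper}
There is a deterministic first-reception algorithm, knowing only $n$, whose broadcast time in every network with $m\le n\sqrt{\log n}$ edges is
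\begin{equation*}
O\big(n\log n\cdot\log(2+m/n)\big).
\end{equation*}
Conversely, every deterministic algorithm needs $\Omega(n\log n)$ rounds in some planar network with in-degrees and out-degrees at most two.
\end{theorem}

Running this algorithm in the odd rounds and, separately, that of \cite{DM} in the even rounds gives a bound for all $m$.

\begin{corollary}
Deterministic broadcasting is possible in time
\begin{equation*}
O\big(n\log n\cdot\min\{\log(2+m/n),\ \log\log n\}\big).
\end{equation*}
For networks with $O(n)$ edges the optimal time is $\Theta(n\log n)$.
\end{corollary}

\subsection{Proof of Converse}
The converse is the standard pigeonhole argument (cf.\ \cite{BD,CGGPR}). We include it because the construction is needed again later. A \emph{clock} of length $p$ consists of \emph{relays} $z_0,\dots,z_p$, where $z_0$ is the source, and two internally disjoint paths of length two from each $z_e$ to $z_{e+1}$.

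\begin{lemma}\label{lem:clock}
Let $3p+1\le n/2$ and $\nu=\lfloor\log n\rfloor-2$. For every algorithm, a clock of length $p$ can be labeled so that $z_p$ is not informed by round $p\nu$.
\end{lemma}
\begin{proof}
Suppose the clock is labeled up to $z_e$, and that $z_e$ does not transmit in rounds up to $e\nu$. The behavior of a node whose only in-neighbor is $z_e$ is determined by its label. There are more than $2^\nu$ unused labels, so two of them would transmit in exactly the same rounds up to $(e+1)\nu$. Place these between $z_e$ and $z_{e+1}$. Then $z_{e+1}$ is not informed by round $(e+1)\nu$.
\end{proof}

Take $p=\lfloor n/7\rfloor$ and append the remaining nodes as a path. This proves the converse.

\subsection{Proof of Achievability}
Let $J=\lceil\log n\rceil+6$, and let $L=4^h$ be the least power of four with $L\ge J$. We use a random selector of the kind introduced by Koml\'os and Greenberg \cite{KG}.

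\begin{lemma}\label{lem:sel}
For every integer $a\ge0$ there is a schedule consisting of $L$ \emph{frames} of $256\cdot2^a$ slots, in which each label transmits once per frame, with the following property. For every nonempty set $Y$ of at most $2^a$ labels, at least $|Y|L/2$ slots have exactly one transmitter from $Y$.
\end{lemma}
\begin{proof}
Choose all slots independently and uniformly. Fix $Y$ of size $r$, and expose its $rL$ choices one at a time. Each lands on an occupied slot with conditional probability at most $2^{-8}$. So the probability that at least $rL/4$ do so is at most $2^{rL}2^{-2rL}$. Otherwise, at least $rL-2\cdot rL/4$ slots have a single transmitter. Finally, $\sum_{r\ge1}n^r2^{-rL}<1$.
\end{proof}

We call this schedule the \emph{$a$-selector}. As in \cite{DM,CD}, a node will transmit less often as it ages. The difficulty is that many old nodes can jam a few young ones. We therefore run several selectors at each age. The smaller the set a selector is meant for, the more widely separated are the ages that share its rounds.

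The algorithm works in \emph{phases}. A phase has an integer parameter $1\le f\le h$ and consists of \emph{units} numbered $0,\dots,2^J-1$. Set
\begin{equation*}
d_s=2s+f\quad(0\le s<h),\qquad d_h=L .
\end{equation*}
The rounds of each unit are divided among \emph{lanes} $(s,\rho)$, where $0\le s\le h$ and $\rho$ is a residue modulo $d_s$. A lane owns $512L2^{-s}$ rounds of each unit if $s<h$, and $512$ rounds if $s=h$. Hence a unit has at most $512L(2f+5)$ rounds, and a phase has $O(fn\log n)$ rounds.

The \emph{arrival} of a node is the unit in which it is informed, or $0$ if it was informed before the phase. For $1\le j<J$, a node is \emph{at level $j$} during the second half of the level-$j$ block following the one that contains its arrival. During that time, for every $s\le\min\{h,j/2\}$, it runs the $(j-2s)$-selector in lane $(s,\,j\bmod d_s)$. It does so $2^s$ times in succession if $s<h$, and once if $s=h$. In both cases this exactly fills the rounds of the lane in that half block. It makes no other transmissions.

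\begin{lemma}\label{lem:last}
Let $B^-,B$ be consecutive blocks of level $j$, with $1\le j<J$. Let $X$ be a set of nodes that all arrive before $B$, and let $Y$ be the set of those that arrive in $B^-$. If
\begin{equation*}
1\le|Y|\le2^j\qquad\text{and}\qquad|X|\le2^{j+f-3},
\end{equation*}
then in some round of $B$ exactly one node of $X$ transmits.
\end{lemma}
\begin{proof}
Let $B'$ be the second half of $B$. The whole first half of $B$ separates $B'$ from the arrivals in $X$, so no node of $X$ is at a level below $j$ during $B'$. By the same reasoning, a node is never at two levels at once. During $B'$, the nodes of $X$ at level $j$ are exactly those of $Y$. Every other node of $X$ is idle throughout $B'$ or stays at one level above $j$.

Let $s\le h$ be the largest integer with $|Y|\le2^{j-2s}$. Then $0\le 2s\le j$. Consider the rounds of lane $(s,\,j\bmod d_s)$ in $B'$. If $s=h$, no other level uses this lane, since $L\ge J$, and Lemma~\ref{lem:sel} gives the claim.

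If $s<h$, then $|Y|>2^{j-2s-2}$. By Lemma~\ref{lem:sel}, the number of these rounds with exactly one transmitter from $Y$ is at least
\begin{equation}\label{eq:young}
2^s|Y|L/2>2^{j-s-3}L .
\end{equation}
A node of $X\setminus Y$ that uses the lane is at a level $j'\ge j+d_s$, so its frames have $256\cdot2^{j'-2s}$ slots. The rounds under consideration form an aligned run of $256L2^{j-s}$ slots of its schedule. Both lengths are powers of two, so the node transmits in this run at most
\begin{equation*}
\max\{1,\,L2^{s-d_s}\}=L2^{-s-f}
\end{equation*}
times, where we used $s+f\le2h$. Together, these nodes transmit at most $|X|L2^{-s-f}\le2^{j-s-3}L$ times. Hence they miss one of the rounds counted in \eqref{eq:young}.
\end{proof}

\begin{lemma}\label{lem:phase}
If $2^f\ge m/n$, then all nodes are informed at the end of a phase with parameter $f$.
\end{lemma}
\begin{proof}
Otherwise, some uninformed node $v_0$ has an informed in-neighbor. Put $t_0=2^J$. As long as $t_i>0$, let $v_{i+1}$ be an in-neighbor of $v_i$ whose arrival $t_{i+1}$ is the latest among those before $t_i$. For $i\ge1$ such a node exists, because $v_i$ was informed in unit $t_i$ by a node that arrived in an earlier unit. The nodes $v_i$ are distinct, and the \emph{gaps} $[t_{i+1},t_i)$ partition $[0,2^J)$.

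Gaps of length at most three have total length at most $3n$. For a gap of length $g\ge4$, choose $j$ with $2^{j+1}\le g<2^{j+2}$. Let $B^-$ be the level-$j$ block containing $t_{i+1}$, and let $B$ be the next one. Then $B$ lies strictly between $t_{i+1}$ and $t_i$. So no in-neighbor of $v_i$ arrives in $B$, and $v_i$ hears nothing in $B$. Apply Lemma~\ref{lem:last} to the in-neighbors of $v_i$ that arrive before $B$. One of its two upper bounds must fail.

\emph{Case 1:} $v_i$ has in-degree above $2^{j+f-3}>2^{f-5}g$. The in-degrees sum to $m$, so these gaps have total length at most $32m/2^f\le32n$.

\emph{Case 2:} $B^-$ is \emph{crowded}, meaning that more than $|B^-|$ nodes arrive in it. Let $B^*\supseteq B^-$ be a maximal crowded block. The gap lies in the interval of length $5|B^*|$ that starts where $B^*$ starts. Maximal crowded blocks are disjoint, so their total length is at most $n$. Thus these gaps have total length at most $5n$.

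It follows that $2^J\le40n$, contradicting $2^J\ge64n$.
\end{proof}

Now run phases with $f=\min\{2^i,h\}$ for $i=0,1,\dots,\lceil\log h\rceil$. Since $2^h\ge\sqrt{\log n}\ge m/n$, some phase satisfies $2^f\ge m/n$. The parameters up to the first such phase sum to $O(\log(2+m/n))$. A node's schedule depends only on its label and the round in which it was informed. This proves Theorem~\ref{thm:upper}.

\begin{remark}
Suppose $k$ of $n$ stations join a single shared channel at arbitrary times, with a global clock and with $k$ unknown. Take $f=1$ and let the units continue indefinitely. Lemma~\ref{lem:last}, with the least $j$ such that $2^{j-2}\ge k$, gives a successful transmission within $O(k\log n)$ rounds of the last arrival. This is incomparable with the $O(k\log n\log\log n)$ bound of \cite{DK}, which counts from the first arrival.
\end{remark}

\section{Networks of small eccentricity}
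We now ask whether $\log n$ can be replaced by $\log D$. For first-reception algorithms it cannot.

\begin{theorem}\label{thm:lower}
Let $(\log\log n)^{200}\le\log D\le\log n$. For every deterministic first-reception algorithm, even one that knows $n$ and $D$, there is a network with at most $2n$ edges and eccentricity at most $D$ on which the broadcast time is
\begin{equation*}
\Omega\left(n\cdot\min\left\{\log n,\ \frac{\log D\,\log\log D}{\log\log\log n}\right\}\right).
\end{equation*}
\end{theorem}

Together with Theorem~\ref{thm:upper} and the second bound in \eqref{eq:known}, this gives the following.

\begin{corollary}
In this range of $D$, the optimal time of first-reception algorithms on networks with at most $2n$ edges is $n\min\{\log n,\log D\log\log D\}$, up to a factor of $O(\log\log\log n)$. It is $\Theta(n\log n)$ whenever $D\ge n^{\log\log\log n/\log\log n}$.
\end{corollary}

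The hard network is a clock, which is slow but has large eccentricity. We reduce its eccentricity by adding shortcuts that remain jammed until they are of no use. The main task is to build them from few nodes.

\subsection{Bridges}
Let $\Lambda=\lfloor\frac17\log D\rfloor$, and let $S=2^\sigma$ be the largest power of two not exceeding $\log\Lambda/(80\log\log\log n)$. Define
\begin{align*}
q&=2^\Lambda, & u&=\lfloor n/q^5\rfloor, & \mu&=\lceil\log n\rceil,\\
\eta&=1/(96S), & \lambda&=\lceil100\log\log n\rceil, & \kappa&=\lambda S\Lambda/\eta,\\
\omega&=\Lambda/(4\sigma), & \Gamma&=16\lambda S\sigma/\eta^2, & \ell&=\sigma\Gamma^{8S},
\end{align*}
and $N=2^{2\sigma\ell}$. We have $2\le S\le\log\log n$ and $\Gamma\le(\log\log n)^5$. Hence $\Gamma^{8S}\le\sqrt\Lambda$, and
\begin{equation}\label{eq:par}
N\le q,\quad q\ge\log^{10}n,\quad \kappa\le\log^2n,\quad u\ge n^{1/4}.
\end{equation}

An \emph{epoch} consists of \emph{ticks} $0,\dots,N-1$, where tick $i$ comprises the rounds $iu+1,\dots,(i+1)u$. Each tick has its own $n_0=\lfloor n/(2N)\rfloor$ \emph{candidates}. A candidate of tick $i$ transmits in an arbitrary fixed set of rounds after round $iu$. Its transmission in round $t$ has \emph{age} $t-iu$.

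A \emph{bridge} over a block of ticks $F=[i,i')$ is a set $X$ of candidates such that
\begin{itemize}
\item some member of $X$ belongs to tick $i$ or an earlier tick;
\item in no round up to $i'u$ does exactly one member transmit.
\end{itemize}
Every single tick has a bridge of size at most $4u/\Lambda$. To see this, take $\lfloor u/\Lambda\rfloor+1$ disjoint sets of $q$ of its candidates. There are more than $2^u$ ways to select one from each set, so two selections give the same parity of transmitters in each of the $u$ rounds. Their symmetric difference is a bridge. The next lemma saves a factor of order $S$ over this construction.

\begin{lemma}\label{lem:epoch}
Every epoch can be partitioned into blocks that have bridges of total size at most $304Nu/(S\Lambda)$.
\end{lemma}

Call a block $F$ \emph{cheap} if it has a bridge of size at most $300|F|u/(S\Lambda)$. We show that cheap blocks cover almost all ticks. The argument is a density increment: if a block yields no cheap bridge, we find additional rounds in which its candidates rarely transmit.

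\subsection{A Cheap Bridge or More Quiet Rounds}
\begin{lemma}\label{lem:dich}
Let $W$ be a block of at least two ticks, with $T=|W|u$ rounds. Let $V$ be a set of at least $n_0$ candidates of $W$, at least a third of them from its first half. Let $C$ and $G$ be sets of rounds of $W$ with $|G|\le T/S$, such that every member of $V$ transmits at most $\omega$ times in $C\setminus G$. Then one of the following holds.
\begin{enumerate}
\item The second half of $W$ is cheap.
\item There is a set $H$ of at least $T/S$ rounds of $W$, disjoint from $C$, such that all but at most $2\eta|V|$ members of $V$ transmit at most $\kappa$ times in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=T/(S\Lambda)$ and $P=\lfloor\lambda|V|/K\rfloor$, so that $PT\le\eta\kappa|V|$. Since $|V|\ge n/(4q)$ and $T\le n/q^4$, \eqref{eq:par} gives
\begin{equation}\label{eq:room}
|V|\ge q^3T/4,\qquad P\ge4\kappa q\mu,\qquad K\ge\mu .
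\end{equation}

\emph{Step 1: designated transmitters.} Go through the rounds of $W$ outside $C$ in any order. A member of $V$ is \emph{full} once it has been designated $\kappa$ times. If at least $P$ non-full members transmit in round $t$, designate a set $E_t$ of $P$ of them and call $t$ \emph{heavy}. Otherwise put $t$ in $H$.

At most $PT/\kappa\le\eta|V|$ members become full. The others make at most $PT$ transmissions in $H$ altogether, so at most $\eta|V|$ of them make more than $\kappa$. Thus the second alternative holds if $|H|\ge T/S$. Assume from now on that $|H|<T/S$.

\emph{Step 2: a reservoir for correcting parities.} A \emph{group} is a $q$-subset of $V$. For a family $\mathcal B$ of disjoint groups with union $Z$, let $U(\mathcal B)$ consist of $C\cup G\cup H$ and the heavy rounds with $|E_t\cap Z|>P/2$. There are at most $2\kappa q|\mathcal B|/P\le|\mathcal B|$ rounds of the latter kind. Let $\phi(v)\in\mathbb F_2^{U(\mathcal B)}$ indicate the rounds in which $v$ transmits. Let $A(\mathcal B)$ be the set of all sums of $\phi$ over selections of one member from each group, with $A(\emptyset)=\{0\}$.

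In the spirit of Petridis's extremal argument for sumsets \cite{Pet}, fix $\mathcal B$ maximizing $|A(\mathcal B)|q^{-|\mathcal B|/2}$. Write $Z,U,\phi,A$ for the associated objects. A vector in $A$ has at most $\omega|\mathcal B|$ ones in $C\setminus G$. A $T$-set has at most $S^x(1+1/S)^T$ subsets of size at most $x$, and $S^\omega=q^{1/4}$. Comparing $\mathcal B$ with the empty family, we get
\begin{equation*}
q^{|\mathcal B|/2}\le|A|\le2^{2T/S+|\mathcal B|}\,q^{|\mathcal B|/4}\,e^{T/S}.
\end{equation*}
As $\Lambda\ge8$, this implies $|\mathcal B|\le32K$.

\emph{Step 3: sampling even sets.} Let $\mathcal G$ be any family of disjoint groups outside $Z$. Independently and uniformly, draw $a\in A$ and $y_Q\in Q$ for each $Q\in\mathcal G$. Put
\begin{equation*}
\xi=a+\sum_{Q\in\mathcal G}\phi(y_Q).
\end{equation*}
Draw a second sample $(a',y')$ from the conditional law given $\xi$, conditionally independent of the first. Fix selections from $\mathcal B$ with sums $a$ and $a'$. Let $X(\mathcal G)$ be the symmetric difference of these two selections and the sets $\{y_Q\}_Q$ and $\{y'_Q\}_Q$. It has an even number of transmitters in every round of $U$. Outside $Z$, it consists of the pairs $\{y_Q,y'_Q\}$ with $y_Q\ne y'_Q$.

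We claim that for every $\mathcal G'\subseteq\mathcal G$,
\begin{equation}\label{eq:twin}
\Pr\big(y_Q=y'_Q\text{ for all }Q\in\mathcal G'\big)\le q^{-|\mathcal G'|/2}.
\end{equation}
Let $\xi'=a+\sum_{Q\in\mathcal G'}\phi(y_Q)$. Its values are restrictions to $U$ of vectors in $A(\mathcal B\cup\mathcal G')$. By maximality, it takes at most $|A|q^{|\mathcal G'|/2}$ values. Each joint value of $\xi'$ and $(y_Q)_{Q\in\mathcal G'}$ has probability at most $|A|^{-1}q^{-|\mathcal G'|}$. Therefore any randomized guess of $(y_Q)_{Q\in\mathcal G'}$ from $\xi'$ succeeds with probability at most $q^{-|\mathcal G'|/2}$. Since $\xi$ is $\xi'$ plus independent noise, $(y'_Q)_{Q\in\mathcal G'}$ is such a guess. This proves \eqref{eq:twin}.

\emph{Step 4: jamming most rounds outside $U$.} Partition all but fewer than $q$ members of $V\setminus Z$ into groups. Include each group in $\mathcal G_1$ independently with probability $Kq/|V|$, and let $X_1=X(\mathcal G_1)$. Then $\mathbb E|\mathcal G_1|\le K$.

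Every round $t\notin U$ is heavy. Call it \emph{spoiled} if $|E_t\cap(X_1\setminus Z)|\le1$. At least $P/2-q\ge P/4$ members of $E_t$ lie in groups of the partition. So the number $M_t$ of selected $y_Q$ in $E_t$ is a sum of independent indicators with mean at least $\lambda/8$, and
\begin{equation*}
\Pr(M_t\le1)\le2\,\mathbb E\,2^{-M_t}\le2e^{-\lambda/16}\le2\log^{-9}n .
\end{equation*}
Each group with $y_Q=y'_Q$ spoils at most $\kappa$ further rounds. By \eqref{eq:twin} and \eqref{eq:par}, the expected number of spoiled rounds is at most
\begin{equation*}
2T\log^{-9}n+\kappa Kq^{-1/2}\le K/(3\mu).
\end{equation*}
By Markov's inequality, we can fix an outcome with $|\mathcal G_1|\le3K$ and at most $K/\mu$ spoiled rounds.

\emph{Step 5: jamming the rest.} A spoiled round has at least $P/2-1\ge\kappa q\mu$ designated members outside $Z\cup X_1$, and no member is designated more than $\kappa$ times. By Hall's theorem, each spoiled round $t$ can be given $\mu$ groups inside $E_t\setminus(Z\cup X_1)$, with all groups disjoint. Take $\mu$ further groups from the first half of $W$, disjoint from these and from $Z\cup X_1$. This is possible by \eqref{eq:room}, because at most $39Kq$ members are excluded.

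Let $\mathcal G_2$ be the family of all these groups, and let $X_2=X(\mathcal G_2)$. It consists of at most $n$ batches of $\mu$ groups, and $q^{-\mu/2}\le n^{-2}$. By \eqref{eq:twin}, we can fix an outcome in which every batch has a group with $y_Q\ne y'_Q$.

The set $X=X_1\oplus X_2$ contains both $X_1\setminus Z$ and $X_2\setminus Z$. So it has at least two transmitters in each round of $W$ outside $U$, an even number in each round of $U$, and none before $W$. It contains a candidate from the first half of $W$, and
\begin{equation*}
|X|\le4|\mathcal B|+6K+2(K+\mu)\le138K .
\end{equation*}
Hence the second half of $W$ is cheap.
\end{proof}

\subsection{Covering an Epoch}
\begin{lemma}\label{lem:descent}
Let $W_0$ be a block of $2^\ell\delta_0$ ticks, where $\delta_0$ is a power of two. Then at least $3/8$ of $W_0$ is covered by disjoint cheap blocks inside $W_0$, each of at least $\delta_0$ ticks.
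\end{lemma}
\begin{proof}
Put $\ell_j=\ell\Gamma^{-j}$ for $0\le j\le8S$, so that $\ell_j\ge\sigma$. We define a random process whose state at step $j$ consists of
\begin{itemize}
\item a power of two $\delta_j$ and a block $W_j$ of $2^{\ell_j}\delta_j$ ticks;
\item the set $R_j$ of ticks of $W_j$ in one class modulo $\delta_j$;
\item a set $V_j$ of candidates of the ticks in $R_j$;
\item a set $C_j$ of rounds of $W_j$.
\end{itemize}
The invariant is that every member of $V_j$ makes at most $\omega$ transmissions in $C_j$ of age above $\delta_ju/S$. Initially $R_0$ is any class, $V_0$ contains all its candidates, and $C_0=\emptyset$. Write
\begin{equation*}
\alpha_j=\frac{|V_j|}{n_0|R_j|},\qquad\beta_j=\frac{|C_j|}{|W_j|u}.
\end{equation*}
We stop if $j=8S$, if $\alpha_j<3/4$, or if the second half of $W_j$ is cheap.

Otherwise, let $G$ consist of the rounds $t$ of $W_j$ with $0<t-iu\le\delta_ju/S$ for some $i\in R_j$. Then $|G|\le|W_j|u/S$. Since $\alpha_j\ge3/4$ and $|R_j|\ge2$, we have $|V_j|\ge n_0$, and at least a third of $V_j$ comes from the first half of $W_j$. So Lemma~\ref{lem:dich} applies to $W_j,V_j,C_j,G$ and yields a set $H$. Discard the at most $2\eta|V_j|$ exceptional candidates. Each remaining one makes at most $\omega+\kappa\le2\kappa$ transmissions in $C_j\cup H$ of age above $\delta_ju/S$.

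Choose $\gamma\in\{0,\dots,\Gamma-1\}$ uniformly and set $\delta_{j+1}=2^{\gamma\ell_{j+1}}\delta_j$. Discard every candidate with more than $\omega$ transmissions in $C_j\cup H$ whose age lies in
\begin{equation}\label{eq:ages}
\big(\delta_{j+1}u/S,\ 2^{\ell_{j+1}}\delta_{j+1}u\big].
\end{equation}
As $\ell_{j+1}\ge\sigma$, a given age lies in \eqref{eq:ages} for at most two values of $\gamma$. Hence a given candidate is discarded here with probability at most $4\kappa/(\Gamma\omega)=\eta$.

Next choose $W_{j+1}$ uniformly among the blocks of $2^{\ell_{j+1}}\delta_{j+1}$ ticks in $W_j$. Independently, choose the class defining $R_{j+1}$ uniformly among those contained in the class defining $R_j$. Let $V_{j+1}$ be the remaining candidates of $R_{j+1}$, and let $C_{j+1}$ be the part of $C_j\cup H$ in $W_{j+1}$. Their transmissions in $W_{j+1}$ have age at most $|W_{j+1}|u$, so the invariant is preserved.

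Given the past and $\gamma$, all ticks of $R_j$ are equally likely to lie in $R_{j+1}$, and all rounds of $W_j$ are equally likely to lie in $W_{j+1}$. Thus, conditionally on the past,
\begin{equation*}
\mathbb E\,\alpha_{j+1}\ge\alpha_j-3\eta,\qquad\mathbb E\,\beta_{j+1}\ge\beta_j+1/S .
\end{equation*}
Let $\zeta$ be the stopping step. Since $\beta_\zeta\le1$, optional stopping gives $\mathbb E\zeta\le S$, and then $\mathbb E(1-\alpha_\zeta)\le3\eta S=1/32$. So each of the events $\zeta=8S$ and $\alpha_\zeta<3/4$ has probability at most $1/8$. With probability at least $3/4$, the second half of $W_\zeta$ is cheap.

A uniform tick of $W_\zeta$ is uniform on $W_0$. Hence at least $3/4$ of $W_0$ is covered by blocks inside $W_0$ that have at least $2\delta_0$ ticks and a cheap second half. The second halves of the maximal such blocks prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
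Apply Lemma~\ref{lem:descent} to the whole epoch. The uncovered part is a union of blocks of $N/2^\ell$ ticks, and we apply the lemma to each of them. After $2\sigma$ repetitions, at most $(5/8)^{2\sigma}N\le N/S$ ticks remain uncovered. Give each its own bridge of size at most $4u/\Lambda$. The total size is at most $(300+4)Nu/(S\Lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $I$ be the largest multiple of $N$ with
\begin{equation*}
Iu\le10^{-4}\,n\min\{\log n,\,S\Lambda\}.
\end{equation*}
Since $Nu\le n/q^4$, the quantity $Iu$ has the order claimed in the theorem. Also $I\le q^6\le n/8$.

By Lemma~\ref{lem:clock}, there is a clock with at most $n/8$ nodes whose last relay is not informed by round $Iu$. Consider the execution on this clock alone. For $0\le i\le I$, let $c_i$ be the first relay not informed by round $iu$. Let $b_i$ be the preceding relay, which is informed by then.

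Split the ticks $0,\dots,I-1$ into epochs and treat them in turn. In each epoch, assign $n_0$ distinct unused labels to every tick $i$. The transmission rounds of such a candidate are those it would have with $c_i$ as its only in-neighbor, and they all come after round $iu$. Apply Lemma~\ref{lem:epoch}. For every resulting block $F=[i,i')$ with bridge $X_F$, add a new node $w_F$ and the following edges:
\begin{itemize}
\item $c_k\to v$ and $v\to w_F$, for each $v\in X_F$ of tick $k$;
\item $w_F\to b_k$, for each $i<k\le i'$.
\end{itemize}
Candidates that belong to no bridge become unused again. The bridges have total size at most $304Iu/(S\Lambda)\le n/8$, and there are at most $I$ nodes $w_F$. So at least $n/2$ labels are always unused, as required. Finally, add the remaining labels as nodes, and add an edge from $c_I$ to every other node. The network has at most $2n$ edges.

\emph{The eccentricity is at most $D$.} If $i<k\le i'$, then $X_F$ has a member $v$ of some tick $k'\le i$. The path from $b_{k'}$ through $c_{k'}$, $v$ and $w_F$ to $b_k$ has five edges. Since $b_0$ is the source, induction shows that $b_k$ is within distance $5k$ of it. Thus every node is within distance $5I+3\le q^7\le D$.

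\emph{The broadcast time exceeds $Iu$.} We claim that through round $Iu$, all clock nodes and bridge members are informed and transmit exactly as prescribed above. Suppose this holds before some round $t\le Iu$. Then these nodes transmit as prescribed in round $t$ as well, and $c_I$ is silent. By the definition of a bridge, $w_F$ can transmit in round $t$ only if $t>i'u$. In that case all its out-neighbors $b_k$ are already informed, so the transmission does not affect a first-reception algorithm. Hence the claim holds through round $t$. In particular, $c_I$ is not informed by round $Iu$. \hfill$\square$

\section{Conclusions and Further Research}
We showed that deterministic broadcasting in directed radio networks with $O(n)$ edges takes $\Theta(n\log n)$ rounds, and that in general the overhead is at most logarithmic in the average degree. We also showed that first-reception algorithms cannot attain $O(n\log D)$. For these algorithms on sparse networks, the optimal time is now known up to a triply logarithmic factor throughout the range of Theorem~\ref{thm:lower}.

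Two cases are not covered. In a dense network, the same old nodes can jam many consecutive receivers, and Case~1 of Lemma~\ref{lem:phase} no longer gives a linear total. In the lower bound, a node that keeps listening can learn about a shortcut after it has been informed. Theorem~\ref{thm:lower} shows that any $O(n\log D)$ algorithm would have to use later receptions in some way. Finally, the selectors of Lemma~\ref{lem:sel}, like those behind \eqref{eq:known}, are obtained probabilistically, and an explicit construction would be of interest.

\end{document}
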